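\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
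\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\slack}{\mathfrak{s}}

\title{The sharp detection boundary for relevant change points\\ in high dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $d$-dimensional time series of length $n$ whose $h$-th component has a jump $\delta_h$ in its mean at an unknown time, and we test
$$H_0:\ |\delta_h|\le \Delta_h\quad\text{for all } h=1,\dots,d$$
for given thresholds $\Delta_h\ge0$. Dette and G\"osmann (2018) obtained an asymptotic level $\alpha$ test for polynomially growing dimension, under exponential moments, weak spatial dependence and bounds on the thresholds. We remove these restrictions and determine the minimax detection boundary together with its constant. If the changes are at distance at least $\kappa$ from the ends of the sample, the boundary for the standardized excess over the threshold is
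$$\sqrt{2\log N},\qquad N=\sum_{h=1}^d\log\Big(e+\frac{\min\{n,\Delta_h^{-2}\}}{\kappa}\Big).$$
It is attained for geometrically dependent errors with $p>2$ moments and arbitrary spatial dependence whenever $N\to\infty$ and $\log N=o(\kappa)$. For $\kappa\gg\log\log n$ the latter condition is also necessary. In the original setting it reads $\log d=o(n)$. If $\log(nd)$ is at most a small power of $\kappa$, we obtain the limit of the minimax risk in the critical window, a Gumbel limit theorem, and a bootstrap test which attains its nominal level even if only one component is on the boundary of the null hypothesis. The proofs rest on a Bernstein inequality under physical dependence that has no logarithmic loss.
\end{abstract}

\section{Introduction}\label{sec1}

If many time series are observed over a long period, it is rarely plausible that all of their means are exactly constant. A consistent test of this classical hypothesis [see for example \citet{jirak2015}] will then react to changes which are too small to matter. For this reason \citet{dettewied2016} proposed to test whether a change exceeds a prescribed size, and \citet{dg2018} carried this idea over to high dimensions. In their model the mean of the $h$-th component jumps by $\delta_h$ at an unknown time $k_h$, and the hypotheses are
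\begin{equation}\label{hyp}
H_{0,\Delta}:\ |\delta_h|\le\Delta_h\ \text{ for all } h\qquad\text{versus}\qquad H_{A,\Delta}:\ |\delta_h|>\Delta_h\ \text{ for some } h .
\end{equation}
Their main results (Theorems 3.11 and 4.1) are a Gumbel limit for a maximum of integrated squared CUSUM processes and the asymptotic level of the resulting test. The errors are assumed to have geometrically decaying physical dependence in $\mathbb L^p$ with $p>4$. Further requirements are a dimension $d\asymp n^D$ with $D<p/4-1$, an exponential moment, decaying correlations between the components, change points in $[\mathbf tn,(1-\mathbf t)n]$ for some $\mathbf t>0$, and thresholds bounded away from $0$ and $\infty$. The size of the test tends to zero if only $o(d)$ components are close to their thresholds, and the question of how small an excess $|\delta_h|-\Delta_h$ can be detected is left open.

Later work on relevant changes includes tests based on a normalized $\ell^2$-norm in high dimensions [see \citet{quanz2025}] and multiscale methods for univariate series [see \citet{bastiandette2025}]. Much more is known for the classical case $\Delta_h=0$. For independent Gaussian data, \citet{liu2021} found the minimax rates at all sparsity levels and the sharp constant for dense changes. \citet{verzelen2023} obtained sharp constants in the univariate problem, and \citet{li2023} derived minimax rates under heavy tails. The recent procedures of \citet{buecher2026} and \citet{bastian2026} allow arbitrary spatial dependence and $\log d\le n^c$ for a small $c>0$, but they require sub-exponential and sub-Gaussian errors, respectively. We are not aware of a sharp detection boundary for the problem \eqref{hyp}, in any dimension.

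The purpose of this paper is to determine this boundary and the range of dimensions in which it is valid. Let $\sigma_h^2$ be the long-run variance of the $h$-th component, assume that $\kappa\le k_h\le n-\kappa$, and define
\begin{equation}\label{EN}
\cE_h=\sqrt{\frac{k_h(n-k_h)}{n}}\;\frac{|\delta_h|-\Delta_h}{\sigma_h},\qquad
L_h=\log\Big(e+\frac{n\wedge\Delta_h^{-2}}{\kappa}\Big),\qquad N=\sum_{h=1}^dL_h ,
\end{equation}
where $0^{-2}=\infty$. Of the assumptions on the errors in \citet{dg2018} we keep only the geometric decay, now for any $p>2$, and a lower bound on $\sigma_h$. For $N\to\infty$ we prove the following statements.
\begin{itemize}
\item[(1)] If $\log N=o(\kappa)$, there is a test with vanishing type I error which detects every alternative with $\max_h\cE_h\ge(1+\eta)\sqrt{2\log N}$, for each $\eta>0$. No test achieves this with $1-\eta$ in place of $1+\eta$.
\item[(2)] For $\kappa/\log\log n\to\infty$, the condition $\log N=o(\kappa)$ is necessary in (1).
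\item[(3)] If $\log N$ is at most a small power of $\kappa$, the minimax sum of the two error probabilities at separation $\sqrt{2\log N}+z$ converges to $\Phi(-z)$, where $\Phi$ is the standard normal distribution function.
\item[(4)] If $\log(nd)$ is at most a small power of $\kappa$, a bootstrap test has asymptotic level $\alpha$ uniformly over $H_{0,\Delta}$. Its size tends to $\alpha$ at well separated boundary points, whatever the number of components on the boundary.
\end{itemize}
For $\kappa=\lfloor\mathbf tn\rfloor$ we have $N\asymp d$. Thus the range $d\ll n^{p/4-1}$ is replaced by $\log d=o(n)$, and the sharp result holds in no larger range. These gains are obtained with a new statistic, since the original one does not attain the boundary (see Remark \ref{rem:eff}). We do not claim that the powers in (3) and (4) are optimal. All results are asymptotic, and the tuning parameters are chosen for the proofs rather than for small samples.

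Section \ref{sec2} explains the construction, and Section \ref{sec3} provides the asymptotic theory for its ingredients. Statements (1) -- (3) are made precise in Section \ref{sec4} and statement (4) in Section \ref{sec5}. The proofs are given in the appendix.

\section{Detecting relevant changes - basic principles}\label{sec2}

We observe
\begin{equation}\label{model}
Z_{j,h}=\mu_h^{(1)}\ind\{j\le k_h\}+\mu_h^{(2)}\ind\{j>k_h\}+X_{j,h},\qquad j=1,\dots,n,\quad h=1,\dots,d,
\end{equation}
with centered stationary errors $X_{j,h}$, jumps $\delta_h=\mu_h^{(1)}-\mu_h^{(2)}$ and locations $\kappa\le k_h\le n-\kappa$. The integer $1\le\kappa\le n/2$ is given, and $\cR=\{h:|\delta_h|>\Delta_h\}$ denotes the set of relevant components. If $k_h$ were known and the errors Gaussian, one would compare the sample means before and after $k_h$, and $\cE_h$ would be the drift of the standardized comparison. We imitate this procedure using a tuning parameter $\lambda$, which the reader may think of as $\log N$.

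First, sample means of heavy-tailed data are not concentrated enough to be compared in exponentially many components. We replace them by the estimator of \citet{huber1964}, following the idea of \citet{catoni2012}. For $\tau>0$ let $\psi_\tau(y)=\max\{-\tau,\min\{y,\tau\}\}$. For a finite set $I$ and $x\in\R^I$, let $\hat\mu(x)$ be the midpoint of the compact interval on which
$$u\mapsto\sum_{j\in I}\psi_{\tau_I}(x_j-u),\qquad \tau_I=(|I|/\lambda)^{1/p},$$
vanishes. The map $\hat\mu$ is odd, translation equivariant and nondecreasing in each argument.

Second, the location of a small change cannot be estimated, while a scan over all $n$ locations is too expensive in a union bound. Geometric grids are a known remedy [see \citet{liu2021}]. We use moving windows of constant width on the logit scale. Put $\theta=\lambda^{-3}$, $m=\lceil\theta^{-1}\log(1/\theta)\rceil$, and define for $i\in\Z$
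\begin{equation}\label{windows}
t_i=\frac1{1+e^{-i\theta}},\quad n_i=\lfloor nt_i\rfloor,\quad I_i=(n_{i-m},n_i]\cap\Z,\quad J_i=(n_{i+1},n_{i+1+m}]\cap\Z .
\end{equation}
Let $i(k)$ be determined by $t_{i(k)}\le k/n<t_{i(k)+1}$, write $i_h=i(k_h)$, and let $\cG=\{i(\kappa),\dots,i(n-\kappa)\}$. For $i\in\cG$ we set $v_i^2=1/|I_i|+1/|J_i|$ and
$$\hat\delta_{h,i}=\hat\mu(Z_{I_i,h})-\hat\mu(Z_{J_i,h}),\qquad W_{h,i}=\frac{\hat\mu(X_{I_i,h})-\hat\mu(X_{J_i,h})}{\sigma_hv_i},$$
where $Z_{I,h}=(Z_{j,h})_{j\in I}$. Since $n_{i_h}\le k_h\le n_{i_h+1}$, the equivariance and monotonicity of $\hat\mu$ give
\begin{equation}\label{key}
\hat\delta_{h,i}-\sigma_hv_iW_{h,i}\quad
\begin{cases}
\text{lies between } 0\text{ and }\delta_h&\text{for all } i,\\
\text{equals }\delta_h&\text{if } i=i_h,\\
\text{equals }0&\text{if } |i-i_h|>m.
\end{cases}
\end{equation}
With the estimator $\hat\sigma_h$ of Section \ref{sec:var}, our statistics are
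\begin{equation}\label{stat}
S_{h,i,s}=\frac{s\hat\delta_{h,i}-\Delta_h}{\hat\sigma_hv_i}\quad(s=\pm1),\qquad \hat T_h=\max_{i\in\cG,\,s=\pm1}S_{h,i,s},\qquad \hat T=\max_{h=1}^d\hat T_h .
\end{equation}

Property \eqref{key} explains the quantity $N$. In a non-relevant component a false alarm can come from the windows near $k_h$. It can also come from windows of length $\lesssim\Delta_h^{-2}$, for which the threshold is no larger than the noise. The latter cover about $L_h$ dyadic scales. In particular, the factor $\log n$ which gives rise to the iterated logarithm in the classical problem disappears when the thresholds are fixed and positive.

\section{Asymptotic properties}\label{sec3}

\subsection{Assumptions}

We work with physical systems in the sense of \citet{wu2005}, that is, $X_{j,h}=g_h(\varepsilon_j,\varepsilon_{j-1},\dots)$ for i.i.d.\ random elements $\varepsilon_j$ and measurable functions $g_h$. The variable $X'_{j,h}$ is obtained by replacing $\varepsilon_0$ with an independent copy. We write $\phi_{h,h'}(u)=\Cov(X_{0,h},X_{u,h'})$, $\gamma_{h,h'}=\sum_{u\in\Z}\phi_{h,h'}(u)$, $\sigma_h^2=\gamma_{h,h}$ and $\rho_{h,h'}=\gamma_{h,h'}/(\sigma_h\sigma_{h'})$.

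\begin{assump}[temporal assumptions]\label{aT}
There are constants $p>2$, $A>0$, $\beta\in(0,1)$ and $\sigma_->0$ such that for all $h$
\begin{enumerate}
\item[(T1)] $\|X_{j,h}-X'_{j,h}\|_p\le A\beta^j$ for all $j\ge0$,
\item[(T2)] $\sigma_h\ge\sigma_-$.
\end{enumerate}
\end{assump}

\begin{assump}[dimension]\label{aD}
The parameter $\lambda$ satisfies $\lambda\ge\log N$, $\lambda\to\infty$ and $\lambda/\kappa\to0$.
\end{assump}

The quantities $d,\kappa,\lambda$ and $\Delta_h\in[0,\infty)$ may depend on $n$, and $d$ need not diverge. Note that $d\le N\le d\log(e+n)$. We denote by $\cP_n$ the class of all distributions of the form \eqref{model} which satisfy Assumption \ref{aT} with fixed constants. Nothing is assumed about the dependence between the components.

All limits are taken as $n\to\infty$ and are uniform over $\cP_n$ and over the indices $h$ and $i$. Inequalities are understood to hold for sufficiently large $n$. The positive constants $C,c$ may change from line to line and depend only on $A,\beta,\sigma_-$ and an upper bound for $p$. Approximation errors will be measured by
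$$\omega=(\lambda/\kappa)^{(p-2)/(6p)},$$
which tends to zero and is at least $\kappa^{-1/6}$.

\subsection{A Bernstein inequality}

Let $\cF_{j,l}=\sigma(\varepsilon_{j-l+1},\dots,\varepsilon_j)$, where $\cF_{j,0}$ is trivial.

\begin{theorem}\label{thm:bern}
Let $Y_1,\dots,Y_n$ be centered, let $Y_j$ be a function of $\varepsilon_j,\varepsilon_{j-1},\dots$, and suppose that for some $\beta\in(0,1)$
\begin{equation}\label{dep}
\big\|Y_j-\E[Y_j\mid\cF_{j,l}]\big\|_2\le A_j\beta^l\qquad\text{for all } l\ge0 .
\end{equation}
Put $\bar A^2=\sum_jA_j^2$. Then $\|\sum_jY_j\|_2\le\bar A/(1-\beta)$. If in addition $|Y_j|\le M$ for all $j$, then
$$\Prob\Big(\sum_{j=1}^nY_j>C_\beta\big(\bar A\sqrt x+Mx\big)\Big)\le e^{-x}\qquad\text{for all } x>0,$$
where $C_\beta$ depends only on $\beta$.
\end{theorem}

The inequalities of \citet{merlevede2009} for mixing sequences and of \citet{zhang2021} for physical systems have logarithmic factors in the term $Mx$, and such factors would prevent us from reaching the full range $\log d=o(n)$. \citet{liuzhang2021} removed them for linear processes, and further inequalities under physical dependence are given by \citet{xu2026}. Our proof combines the change of measure argument of \citet{marton1996} with a covering argument of Hardy--Littlewood type.

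\subsection{Asymptotic properties - known variances}

Define the unit vectors $w_i=v_i^{-1}\big(\ind_{I_i}/|I_i|-\ind_{J_i}/|J_i|\big)\in\R^n$. The next result reduces the array $(W_{h,i})$ to a sum of independent and bounded vectors. For independent observations, Gaussian approximations for robust means in exponentially high dimension were obtained by \citet{kock2025}.

\begin{proposition}\label{prop:exp}
Let Assumptions \ref{aT} and \ref{aD} hold. There is an array $\Xi=(\Xi_{h,i})$, which is the sum of at most $n$ independent centered arrays with entries bounded by $C\omega/\sqrt\lambda$, such that
\begin{gather}
\Cov(\Xi_{h,i},\Xi_{h',i'})=\rho_{h,h'}\langle w_i,w_{i'}\rangle+O(\omega),\label{cov}\\
\Prob\big(|W_{h,i}-\Xi_{h,i}|>C\omega\sqrt\lambda\big)\le Ce^{-4\lambda}.\label{rem}
\end{gather}
\end{proposition}

In particular $\Var(\Xi_{h,i})=1+O(\omega)$. Bernstein's inequality for independent summands and the Berry--Esseen theorem therefore yield
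\begin{gather}
\Prob\big(|W_{h,i}|>\sqrt{2x}+C\omega\sqrt\lambda\big)\le Ce^{-x}\qquad(0<x\le4\lambda),\label{tail}\\
\sup_y|\Prob(\pm W_{h,i}\le y)-\Phi(y)|\to0\qquad\text{if }\omega\sqrt\lambda\to0.\label{clt}
\end{gather}

\subsection{Estimation of long-run covariances}\label{sec:var}

We use differences of adjacent block sums [see \citet{wuzhao2007} and, for a robust version, \citet{chen2022}]. After clipping, the one block which contains the change is harmless, so that no estimate of $k_h$ is needed. Let $K=\lceil(\kappa/\lambda)^{1/6}\rceil$, $\tau_0=(\kappa/\lambda)^{1/(6p)}$, $B=\lfloor n/(2K)\rfloor$ and
$$V_{b,h}=\psi_{\tau_0}\Big(\frac1{\sqrt{2K}}\sum_{j=1}^K\big(Z_{2K(b-1)+j,h}-Z_{2K(b-1)+K+j,h}\big)\Big),\qquad \hat\gamma_{h,h'}=\frac1B\sum_{b=1}^BV_{b,h}V_{b,h'} .$$
We put $\hat\sigma_h^2=\hat\gamma_{h,h}$, or $\hat\sigma_h=1$ if this quantity vanishes.

\begin{lemma}\label{lem:var}
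Under Assumptions \ref{aT} and \ref{aD}, $\max_{h,h'}|\hat\gamma_{h,h'}-\gamma_{h,h'}|\le C\omega$ with probability at least $1-2e^{-\lambda}$.
\end{lemma}

\section{The detection boundary for relevant changes}\label{sec4}

We estimate the set of relevant components by
$$\hat\cR=\{h:\hat T_h>u_n\},\qquad u_n=(1+\sqrt\omega)\sqrt{2\lambda+10\log\lambda},$$
and reject $H_{0,\Delta}$ if $\hat\cR\ne\emptyset$. The first result describes the level and the power of this procedure.

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{aT} and \ref{aD} hold, and fix $\eta>0$ and $z\in\R$.
\begin{enumerate}[(i)]
\item $\Prob(\hat\cR\subset\cR)\to1$. In particular, the type I error tends to zero uniformly over $H_{0,\Delta}$.
\item If $\cM$ is a nonempty set of components with
$\min_{h\in\cM}\cE_h\ge(1+\eta)\big(\sqrt{2\lambda}+\sqrt{2\log|\cM|}\big)$, then $\Prob(\cM\subset\hat\cR)\to1$.
\item If $\omega\lambda\to0$ and $\cE_h\ge\sqrt{2\lambda}+z$, then $\Prob(h\in\hat\cR)\ge\Phi(z)-o(1)$.
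\end{enumerate}
\end{theorem}

To show that this cannot be improved, define for $r>0$ the minimax risk
$$\Risk_n(r)=\inf_\chi\Big\{\sup_{P\in\cP_n:\,\cR=\emptyset}\E_P\chi+\sup_{P\in\cP_n:\,\max_h\cE_h\ge r}\E_P(1-\chi)\Big\},$$
where the infimum is taken over all tests $\chi$. For the remainder of this section we suppose that $\sigma_-\le1$ and $A\ge3\|\mathcal N(0,1)\|_p$. This only ensures that $\cP_n$ contains the white noises used in the proofs.

\begin{theorem}\label{thm:lower}
Let $N\to\infty$.
\begin{enumerate}[(i)]
\item For every $z\in\R$ we have $\liminf\Risk_n(\sqrt{2\log N}+z)\ge\Phi(-z)$. This remains true if the errors are known to be i.i.d.\ standard normal.
\item If $\kappa/\log\log n\to\infty$ and $\limsup(\log N)/\kappa>0$, then there is an $\eta>0$ such that $\limsup\Risk_n\big((1+\eta)\sqrt{2\log N}\big)=1$. This remains true if the errors are known to be i.i.d.
\end{enumerate}
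\end{theorem}

Taking $\lambda=\log N$ and $|\cM|=1$ in Theorem \ref{thm:upper}, and noting that $\Risk_n$ is nonincreasing, we arrive at the main result of this paper.

\begin{theorem}\label{thm:main}
Let $N\to\infty$.
\begin{enumerate}[(i)]
\item $\Risk_n\big((1-\eta)\sqrt{2\log N}\big)\to1$ for every $\eta\in(0,1)$.
\item If $\log N=o(\kappa)$, then $\Risk_n\big((1+\eta)\sqrt{2\log N}\big)\to0$ for every $\eta>0$. The converse holds whenever $\kappa/\log\log n\to\infty$.
\item If $\log N=o\big(\kappa^{(p-2)/(7p-2)}\big)$, then $\Risk_n(\sqrt{2\log N}+z)\to\Phi(-z)$ for every $z\in\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $N$ is bounded, one may let $\lambda$ diverge arbitrarily slowly, so that any diverging excess can be detected when $\kappa\to\infty$. Moreover, parts (i) and (ii) of Theorem \ref{thm:upper} do not require knowledge of $p$. Condition (T1) is inherited by smaller exponents, and our constants remain bounded as $p\downarrow2$. Hence the procedure may be run with $p_n=2+\{\log(\kappa/\lambda)\}^{-1/2}$, for which $\omega\to0$ still holds.
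\end{remark}

\begin{remark}\label{rem:eff}
Consider the setting of \citet{dg2018} and a change at $k_h=\lfloor nt\rfloor$, and put $v=t(1-t)$. By their normalization and their univariate limit theorem, their statistic for this component has fluctuations of order one and, for local alternatives, the drift $\{5v/(1+2v)\}^{1/2}\cE_h(1+o(1))$. It is compared with $\sqrt{2\log d}\,(1+o(1))$. Identifying the component therefore requires a value of $\cE_h^2$ which exceeds the optimal one by the factor $(1+2v)/(5v)$. This factor equals $6/5$ for $t=1/2$, is about $2.6$ for $t=0.1$, and diverges as $t\to0$.
\end{remark}

\section{Bootstrap}\label{sec5}

The critical value $u_n$ is designed for the least favorable case. It takes no advantage of spatial correlation or of components which are far below their thresholds. To adapt to both, we regard \eqref{hyp} as a system of many inequalities and discard those which are clearly not binding. This is the moment selection principle of \citet{andrews2010} and \citet{cck2019}.

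\begin{assump}[assumption for the bootstrap]\label{aB}
We have $\lambda=\log(nd)$ and $\omega\lambda^3\to0$, that is, $\log(nd)=o\big(\kappa^{(p-2)/(19p-2)}\big)$.
\end{assump}

This implies Assumption \ref{aD} and $\kappa/\lambda^{19}\to\infty$. Let $\cI$ be the set of all triples $\iota=(h,i,s)$ in \eqref{stat}. Given the data, let $\zeta_1,\dots,\zeta_n$ be independent centered Gaussian vectors with covariance matrix $(\hat\gamma_{h,h'})$. They can be generated as $\zeta_{j,h}=B^{-1/2}\sum_b\xi_{j,b}V_{b,h}$ with i.i.d.\ standard normal multipliers $\xi_{j,b}$. Define
$$G^*_\iota=\frac s{\hat\sigma_h}\sum_{j=1}^nw_i(j)\zeta_{j,h},\qquad \hat\cI=\{\iota\in\cI:S_\iota\ge-\lambda\}.$$
For $\alpha\in(0,1)$ let $q^*$ be the conditional $(1-\alpha)$-quantile of $\max_{\iota\in\hat\cI}G^*_\iota$, with $q^*=0$ if $\hat\cI=\emptyset$. The bootstrap test rejects if $\hat T>q^*$, and we put $\hat\cR^*=\{h:\hat T_h>q^*\}$.

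We call a point of $H_{0,\Delta}$ a \emph{separated boundary point} if $\cB=\{h:|\delta_h|=\Delta_h\}$ is nonempty and every component is of one of the types
$$\text{(a) } |\delta_h|=\Delta_h=0,\qquad\text{(b) } |\delta_h|=\Delta_h\ge\frac{\lambda^8}{\sqrt\kappa},\qquad\text{(c) } |\delta_h|\le\Delta_h-\frac{\lambda^2}{\sqrt\kappa}.$$
This includes all boundary points for which Theorem 4.1 of \citet{dg2018} gives a limit law.

\begin{theorem}\label{thm:boot}
Let Assumptions \ref{aT} and \ref{aB} hold.
\begin{enumerate}[(i)]
\item $\Prob(\hat\cR^*\subset\cR)\ge1-\alpha-o(1)$ uniformly over $\cP_n$.
\item $\Prob(\hat T>q^*)\to\alpha$ uniformly over all separated boundary points.
\item Let $d_0$ be the number of components which are not of type (c), and let $z\in\R$. If $d_0\ge1$ and $\cE_h\ge\sqrt{2\log(2d_0|\cG|/\alpha)}+z$, then $\Prob(h\in\hat\cR^*)\ge\Phi(z)-o(1)$.
\end{enumerate}
\end{theorem}

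Since $|\cG|\le C\lambda^4$, the threshold in (iii) is $\sqrt{2\log d_0}+z+o(1)$ as soon as $\log\lambda=o(\sqrt{\log d_0})$. Thus the test pays only for the components which are near or above their thresholds. If the spatial correlations decay, we also recover a Gumbel limit.

\begin{corollary}\label{cor:gumbel}
Let Assumptions \ref{aT} and \ref{aB} hold, and consider separated boundary points with $|\cB|\to\infty$ and no component of type (a). Suppose that $|\rho_{h,h'}|\le r_{|h-h'|}$ for $h\ne h'$, where $(r_u)$ is a fixed nonincreasing sequence with $r_1<1$ and $r_u\log u\to0$. Then, for all $x\in\R$,
$$\Prob\Big(\sqrt{2\log|\cB|}\,\big(\hat T-\sqrt{2\log|\cB|}\big)+\tfrac12\log(4\pi\log|\cB|)\le x\Big)\to e^{-e^{-x}} .$$
\end{corollary}

\appendix

\section{Proofs of the results in Section 3}

\subsection{Proof of Theorem \ref{thm:bern}}\label{app:bern}

In this proof $C$ depends only on $\beta$. Write $Y_{j,l}=\E[Y_j\mid\cF_{j,l}]$ and $U_{j,l}=Y_{j,l}-Y_{j,l-1}$. Then $Y_j=\sum_{l\ge1}U_{j,l}$ in $\mathbb L^2$, and $\|U_{j,l}\|_2\le A_j\beta^{l-1}$. For fixed $l$ the variables $U_{j,l}$ are martingale differences in reversed time $j$. Hence $\|\sum_jU_{j,l}\|_2\le\bar A\beta^{l-1}$, and summing over $l$ gives the first claim.

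For the second claim we may assume that $Y_j=Y_{j,L}$ for some finite $L$, because the general case follows as $L\to\infty$. Fix $t$ such that the event $E=\{\sum_jY_j>t\}$ has positive probability, and put $Q=\Prob(\,\cdot\mid E)$ and $H=-\log\Prob(E)$. We will show that
\begin{equation}\label{transport}
\E_Q\sum_jY_j\le C\big(\bar A\sqrt H+MH\big).
\end{equation}
The left-hand side exceeds $t$. For $t=C(\bar A\sqrt x+Mx)$ this forces $H\ge x$, which is the assertion.

\medskip\noindent\textbf{Step 1: local entropies.} Let $D_i=\Prob(E\mid\varepsilon_{2-L},\dots,\varepsilon_i)/\Prob(E)$, with $D_{1-L}=1$, and let $q_i=D_i/D_{i-1}$, where $0/0=1$. Put $R_{j,l}=q_{j-l+1}\cdots q_j$, and let $\E_{j,l}$ denote expectation under the density $D_{j-l}$. Under this density the variables $\varepsilon_{j-l+1},\dots,\varepsilon_j$ have their original joint law. Moreover, $\E_QF=\E_{j,l}[R_{j,l}F]$ for functions $F$ of the innovations up to time $j$. With $\Psi(y)=y\log y-y+1$ we obtain
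$$H_i:=\E_Q\log q_i=\E_{i,1}\Psi(q_i)\ge0,\qquad\sum_iH_i=H,\qquad\E_{j,l}\Psi(R_{j,l})=\sum_{i=j-l+1}^jH_i .$$
In particular $\sum_j\E_{j,l}\Psi(R_{j,l})\le lH$.

\medskip\noindent\textbf{Step 2: covering.} Let $\nu_j$ be the smallest $l\in\{1,\dots,L\}$ with $R_{j,l}>\beta^{-l}$, and let $\nu_j=\infty$ if there is none. Put $c_0=\frac12\log(1/\beta)$. If $\nu_j<\infty$, then the sum of $(\log q_i-c_0)_+$ over the window $(j-\nu_j,j]$ exceeds $c_0\nu_j$. Select the window of the largest $j$ with $\nu_j<\infty$, then the window of the largest such $j$ not yet covered, and so on. The selected windows are disjoint and cover all these $j$. Therefore
$$\#\{j:\nu_j<\infty\}\le c_0^{-1}\sum_i(\log q_i-c_0)_+ .$$
Since $y(\log y-c_0)_+\le C\Psi(y)$ for all $y\ge0$, we have $\E_Q(\log q_i-c_0)_+\le CH_i$, and so
\begin{equation}\label{cover}
\sum_jQ(\nu_j<\infty)\le CH .
\end{equation}

\medskip\noindent\textbf{Step 3: proof of \eqref{transport}.} We decompose
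$$Y_j=\sum_{l=1}^LU_{j,l}\ind\{\nu_j>l\}+(Y_j-Y_{j,\nu_j-1})\ind\{\nu_j<\infty\}.$$
By \eqref{cover} the last terms contribute at most $CMH$ to \eqref{transport}. As $\E_{j,l}U_{j,l}=0$, the Cauchy--Schwarz inequality gives
$$\E_Q\big[U_{j,l}\ind\{\nu_j>l\}\big]\le A_j\beta^{l-1}\Big(\E_{j,l}\big(R_{j,l}\ind\{\nu_j>l\}-1\big)^2\Big)^{1/2}.$$
Now we use $(\sqrt y-1)^2\le\Psi(y)$. On $\{\nu_j>l\}$ we have $R_{j,l}\le\beta^{-l}$, and hence $(R_{j,l}-1)^2\le4\beta^{-l}\Psi(R_{j,l})$. On $\{\nu_j\le l\}$ we use $1\le2R_{j,l}+2\Psi(R_{j,l})$. This yields
$$\E_{j,l}\big(R_{j,l}\ind\{\nu_j>l\}-1\big)^2\le4\beta^{-l}\E_{j,l}\Psi(R_{j,l})+2Q(\nu_j<\infty).$$
By Step 1, \eqref{cover} and another application of the Cauchy--Schwarz inequality,
$$\sum_l\sum_j\E_Q\big[U_{j,l}\ind\{\nu_j>l\}\big]\le\bar A\sum_{l\ge1}\beta^{l-1}\sqrt{(4l\beta^{-l}+C)H}\le C\bar A\sqrt H .$$
This proves \eqref{transport}. \hfill$\Box$

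\subsection{Auxiliary results}

The increment $\E[X_{j,h}\mid\cF_{j,u+1}]-\E[X_{j,h}\mid\cF_{j,u}]$ has the law of $\E[X_{u,h}-X'_{u,h}\mid\cF_{u,u+1}]$. Hence (T1) implies
\begin{equation}\label{approx}
\big\|X_{j,h}-\E[X_{j,h}\mid\cF_{j,l}]\big\|_p\le C\beta^l\qquad(l\ge0).
\end{equation}
It follows that $\|X_{j,h}\|_p\le C$, $|\phi_{h,h'}(u)|\le C\beta^{|u|}$ and $\sigma_h\le C$. Conditional expectations are best $\mathbb L^2$-approximations. Therefore, for every $1$-Lipschitz function $f$, the centered variables $f(X_{j,h})-\E f(X_{j,h})$ satisfy \eqref{dep} with $A_j=C$. For finitely supported weights $w,w'$ we will also use
\begin{equation}\label{covform}
\Cov\Big(\sum_jw(j)X_{j,h},\sum_jw'(j)X_{j,h'}\Big)=\sum_{u\in\Z}\phi_{h,h'}(u)\,\langle w,w'(\cdot+u)\rangle .
\end{equation}

The first lemma describes the windows in terms of $a_i=nt_i(1-t_i)$.

\begin{lemma}\label{lem:win}
Let Assumption \ref{aD} hold and let $i\in\cG$.
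\begin{enumerate}[(i)]
\item We have $a_i\ge\kappa/3$ and $a_i/2\le|I_i|,|J_i|\le Ca_i/\theta$. Moreover, $v_{i_h}^{-2}=(1+O(\theta+\omega))\,k_h(n-k_h)/n$.
\item For $0<y\le y'$ there are at most $2\theta^{-1}\log(4y'/y)+2$ integers $u$ with $a_u\in[y,y']$.
\item If $\theta\kappa\to\infty$, then $n_i-n_{i-1}$ and $n_{i+2}-n_{i+1}$ are at least $c\theta a_i$. If also $i+1\in\cG$, then $\|w_i-w_{i+1}\|^2\le C\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t(1-t)$ changes by a factor of at most $e^\theta$ on $[t_u,t_{u+1}]$. This gives $a_i\ge\kappa/3$ and $a_{i_h}=(1+O(\theta))k_h(n-k_h)/n$. For $u<u'$ we have the identity
\begin{equation}\label{logit}
t_{u'}-t_u=\big(1-e^{-(u'-u)\theta}\big)\,t_{u'}(1-t_u).
\end{equation}
With $q=e^{-m\theta}\in[\theta e^{-\theta},\theta]$ it yields
$$|I_i|=\frac{(1-q)a_i}{1-t_i+qt_i}+O(1),\qquad|J_i|=\frac{(1-q)a_{i+1}}{t_{i+1}+q(1-t_{i+1})}+O(1).$$
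The bounds on the lengths follow. Adding the reciprocals gives $v_i^2=(1+O(\theta+1/\kappa))/a_i$, which proves (i). Part (ii) follows from $ne^{-|u|\theta}/4\le a_u\le ne^{-|u|\theta}$.

By \eqref{logit} we have $n_{u+1}-n_u=(1+O(\theta))\theta a_u+O(1)$, which gives the first claim of (iii). The same identity shows that $|I_i|\ge(1-q)\max\{a_i,a_{i-m}\}-1$. Hence $|I_i\triangle I_{i+1}|\le C\theta(a_i+a_{i-m})+2\le C\theta|I_i|$, and likewise for $J_i$. Since
$$\Big\|\frac{\ind_I}{|I|}-\frac{\ind_{I'}}{|I'|}\Big\|^2=\frac{|I\triangle I'|}{|I||I'|},$$
we get $\|v_iw_i-v_{i+1}w_{i+1}\|^2\le C\theta v_{i+1}^2$. The second claim follows by normalization.
\end{proof}

The second lemma is deterministic. For $x\in\R^I$ and $\tau=\tau_I$ put
$$\bar\psi(x)=\frac1{|I|}\sum_{j\in I}\psi_\tau(x_j),\qquad\pi(x)=\frac{\#\{j:|x_j|>\tau/2\}}{|I|},\qquad\mathsf e(x)=|\bar\psi(x)|+\tau\pi(x).$$

\begin{lemma}\label{lem:huber}
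Suppose that $\mathsf e(x)\le\eta$ for some $\eta\in(0,\tau/8]$.
\begin{enumerate}[(i)]
\item Let $y\in\{0,\delta\}^I$ have a fraction $f$ of entries equal to $\delta\ge0$, and put $\mathsf b=f\min\{\delta,\tau/4\}$. Then $\hat\mu(x+y)\ge\mathsf b-2\eta$. If $\mathsf b\le\tau/32$, then also $\hat\mu(x+y)\le8\mathsf b+2\eta$.
\item $|\hat\mu(x)|\le2\eta$ and $|\hat\mu(x)-\bar\psi(x)|\le2\eta^2/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\R^I$ have mean $\bar z$ and $\max_j|z_j|\le\tau/2$. The difference $\psi_\tau(x_j+z_j)-\psi_\tau(x_j)$ lies between $0$ and $z_j$, and it equals $z_j$ if $|x_j|\le\tau/2$. Hence
\begin{equation}\label{lin}
|\bar\psi(x+z)-\bar\psi(x)-\bar z|\le\pi(x)\max_j|z_j|,\qquad\text{and so}\qquad|\bar\psi(x+z)-\bar z|\le\eta .
\end{equation}
For the lower bound in (i), monotonicity allows us to assume $\delta\le\tau/4$. With $u=\mathsf b-2\eta$ and $z_j=y_j-u$, \eqref{lin} gives $\bar\psi(x+y-u)\ge\eta>0$, so that $\hat\mu(x+y)\ge u$. For the upper bound take $u=8\mathsf b+2\eta\le\tau/2$. Then
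$$\bar\psi(x+y-u)\le\bar\psi(x-u)+f\min\{\delta,2\tau\}\le-u+\eta+8\mathsf b<0,$$
so that $\hat\mu(x+y)\le u$. The first claim of (ii) is the case $\delta=0$. The second follows from \eqref{lin} with $z_j=-\hat\mu(x)$, because $\pi(x)\le\eta/\tau$.
\end{proof}

Finally, we bound $\mathsf e$ for the errors. The function $f(y)=(|\psi_\tau(y)|-\tau/4)_+$ is $1$-Lipschitz, is bounded by $\tau$, and satisfies $\tau\ind\{|y|>\tau/2\}\le4f(y)$. Both $\E f(X_{j,h})$ and $|\E\psi_\tau(X_{j,h})|$ are at most $C\tau^{1-p}$. For $|I|\ge\lambda$ we have $\tau_I\le\sqrt{|I|/\lambda}$ and $\tau_I^{1-p}\le\sqrt{\lambda/|I|}$. Applying Theorem \ref{thm:bern} to $\pm\psi_\tau$ and $f$, we obtain
\begin{equation}\label{etail}
\Prob\Big(\mathsf e(X_{I,h})>\frac{Cx}{\sqrt{\lambda|I|}}\Big)\le3e^{-x}\qquad\text{for all } x\ge\lambda .
\end{equation}

\subsection{Proof of Proposition \ref{prop:exp}}

Fix $(h,i)$ and let $I\in\{I_i,J_i\}$. For $j\in I$ define
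$$Y_j=\sigma_h^{-1}w_i(j)\big(\psi_{\tau_I}(X_{j,h})-\E\psi_{\tau_I}(X_{j,h})\big),$$
and let $Y_j=0$ outside the two windows. We have $v_i\ge|I|^{-1/2}$, $|w_i(j)|\le|I|^{-1/2}$ and $(\lambda/|I|)^{1/2-1/p}\le C\omega^3$. In particular $|Y_j|\le C\omega^3/\sqrt\lambda$.

\medskip\noindent\textbf{Step 1: linearization.} By \eqref{etail} with $x=4\lambda$ and Lemma \ref{lem:huber}(ii), with probability at least $1-6e^{-4\lambda}$,
$$\Big|W_{h,i}-\sum_jY_j\Big|\le C\sum_{I\in\{I_i,J_i\}}\sqrt{|I|}\,\Big(\frac{\lambda}{|I|\tau_I}+\tau_I^{1-p}\Big)\le C\omega^3\sqrt\lambda .$$

\medskip\noindent\textbf{Step 2: blocking.} Divide $\{1,\dots,n\}$ into consecutive blocks of length $r=\lceil\omega^{-2}\rceil$, the last one possibly shorter. Let $l(j)\in\{1,\dots,r\}$ be the position of $j$ in its block, and put
$$\tilde Y_j=\E[Y_j\mid\cF_{j,l(j)}],\qquad\Xi_{h,i}=\sum_j\tilde Y_j .$$
The sum of the $\tilde Y_j$ over a block depends only on the innovations of that block, and it is bounded by $Cr\omega^3/\sqrt\lambda\le C\omega/\sqrt\lambda$. So $\Xi$ has the required form.

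For the variable $Y_j-\tilde Y_j$, the left-hand side of \eqref{dep} is at most $C|w_i(j)|\beta^{\max\{l,l(j)\}}$. Thus \eqref{dep} holds with $\sqrt\beta$ in place of $\beta$ and $A_j=C|w_i(j)|\beta^{l(j)/2}$. A window $I$ meets at most $|I|/r+2$ blocks, whence $\bar A^2\le C(1/r+1/\kappa)\le C\omega^2$. By Theorem \ref{thm:bern}, the difference $\sum_jY_j-\Xi_{h,i}$ has $\mathbb L^2$-norm at most $C\omega$, and its modulus is at most $C\omega\sqrt\lambda$ with probability at least $1-2e^{-4\lambda}$. Together with Step 1 this proves \eqref{rem}.

\medskip\noindent\textbf{Step 3: covariances.} The variable $X_{j,h}-\psi_{\tau_I}(X_{j,h})$ is a $1$-Lipschitz function of $X_{j,h}$, and its $\mathbb L^2$-norm is at most $C\tau_I^{1-p/2}\le C\omega^3$. After centering, it therefore satisfies \eqref{dep} with the right-hand side $C\min\{\omega^3,\beta^l\}\le C\omega^{3/2}\beta^{l/2}$. The first part of Theorem \ref{thm:bern} and Step 2 give
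$$\Big\|\Xi_{h,i}-\sigma_h^{-1}\sum_jw_i(j)X_{j,h}\Big\|_2\le C\omega .$$
Since $\|w_i(\cdot+u)-w_i\|^2\le C|u|/\kappa$ and $\kappa^{-1/2}\le\omega$, assertion \eqref{cov} follows from \eqref{covform}. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:var}}

Let $U_{b,h}$ be the argument of $\psi_{\tau_0}$ in the definition of $V_{b,h}$, computed from $X$ instead of $Z$. For each $h$ the two arguments differ for at most one $b$. Using $U_{b,h}$ therefore changes $\hat\gamma_{h,h'}$ by at most $4\tau_0^2/B$.

The weights $w$ of $U_{b,h}$ satisfy $\langle w,w(\cdot+u)\rangle=1+O(|u|/K)$. By \eqref{covform} we get $\E[U_{b,h}U_{b,h'}]=\gamma_{h,h'}+O(1/K)$. Burkholder's inequality, applied to the martingale differences at the beginning of Section \ref{app:bern}, and \eqref{approx} give $\|U_{b,h}\|_p\le C$. Hence clipping changes the expectation of the product by at most $C\tau_0^{2-p}=C\omega$.

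Now regard each group of $2K$ innovations as a single innovation. By \eqref{approx}, the sequence $(U_{b,h})_b$ satisfies \eqref{dep} with $A_b=C$. The centered products $\psi_{\tau_0}(U_{b,h})\psi_{\tau_0}(U_{b,h'})$ then satisfy \eqref{dep} with $A_b=C\tau_0$, and they are bounded by $2\tau_0^2$. By Theorem \ref{thm:bern}, their average has modulus at most $C(\tau_0\sqrt{\lambda/B}+\tau_0^2\lambda/B)$ with probability at least $1-2e^{-3\lambda}$.

We have $1/K\le\omega$, $\lambda/B\le C(\lambda/\kappa)^{5/6}$ and $\tau_0\le(\kappa/\lambda)^{1/12}$, so all these errors are $O(\omega)$. A union bound over the $d^2\le e^{2\lambda}$ pairs completes the proof. \hfill$\Box$

\section{Proofs of the results in Section 4}

\subsection{Proof of Theorem \ref{thm:upper}}

By Lemma \ref{lem:var} we may work on the event where $\hat\sigma_h/\sigma_h=1+O(\omega)$ for all $h$.

\medskip\noindent\textbf{Proof of (i).} Let $h\notin\cR$ and $y_h=\Delta_h\wedge1$. Call $i\in\cG$ \emph{critical} for $h$ if $|i-i_h|\le m$ or $a_iy_h^2\le\lambda^2$. In the second case $\kappa/3\le a_i\le\lambda^2\max\{1,n\wedge\Delta_h^{-2}\}$. By Lemma \ref{lem:win}(ii), the number of critical indices is at most
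$$2m+1+C\lambda^3(\log\lambda+L_h)\le C\lambda^4L_h .$$
By \eqref{key} we have $S_{h,i,s}\le(1+C\omega)|W_{h,i}|$. Since $\omega=o(\sqrt\omega)$, the inequality $S_{h,i,s}>u_n$ forces the event in \eqref{tail} with $x=\lambda+5\log\lambda$. The probability of a false alarm at a critical index is therefore at most $C\lambda^4Ne^{-\lambda}\lambda^{-5}\le C/\lambda$.

If $i$ is not critical, then $y_h>0$, and $\hat\delta_{h,i}=\hat\mu(X_{I_i,h})-\hat\mu(X_{J_i,h})$ by \eqref{key}. We apply \eqref{etail} with $x=cy_h\sqrt{\lambda a_i}\ge c\lambda^{3/2}$ for a sufficiently small $c$. With probability at least $1-6e^{-x}$, both $\mathsf e(X_{I_i,h})$ and $\mathsf e(X_{J_i,h})$ are at most $y_h/4$. In that case Lemma \ref{lem:huber}(ii) gives $|\hat\delta_{h,i}|\le y_h\le\Delta_h$, and $S_{h,i,s}\le0$. For each integer $u\ge0$, at most $C\lambda^3$ indices satisfy $2^u\lambda^2<a_iy_h^2\le2^{u+1}\lambda^2$. As $d\le e^\lambda$, the probability of a false alarm at a non-critical index is at most
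$$Ce^\lambda\lambda^3\sum_{u\ge0}\exp\big(-c\,2^{u/2}\lambda^{3/2}\big)\to0 .$$

\medskip\noindent\textbf{Proof of (ii) and (iii).} Let $\cE_h>0$ and $s_h=\sign(\delta_h)$. By \eqref{key} and Lemma \ref{lem:win}(i),
\begin{equation}\label{power}
\hat T_h\ge S_{h,i_h,s_h}\ge\frac{\sigma_h}{\hat\sigma_h}\Big(s_hW_{h,i_h}+(1-C\theta-C\omega)\cE_h\Big).
\end{equation}
In (ii) we may assume $\eta\le1$. Since $u_n=(1+o(1))\sqrt{2\lambda}$, a component $h\in\cM$ can only be missed if $|W_{h,i_h}|>\sqrt{2\log|\cM|}+\frac\eta2\sqrt{2\lambda}$. By \eqref{tail} with $x=\log|\cM|+\eta^2\lambda/16$, this happens for some $h\in\cM$ with probability at most $Ce^{-\eta^2\lambda/16}$.

In (iii) we have $(1+C\omega)u_n=\sqrt{2\lambda}+o(1)$ and $(\theta+\omega)\sqrt\lambda\to0$. The claim follows from \eqref{power} and \eqref{clt}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:lower}}

We use the truncated second moment method [see \citet{ingster2003}]. Let $P_0$ belong to the null hypothesis, and let $P_1,\dots,P_M$ be alternatives with $\max_h\cE_h\ge r$ and likelihood ratios $\Lambda_\ell=dP_\ell/dP_0$. Suppose that for some events $E_\ell$
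\begin{equation}\label{second}
\bar\Lambda=\frac1M\sum_{\ell=1}^M\Lambda_\ell\ind_{E_\ell}\to\pi_0\in[0,1]\qquad\text{in }\mathbb L^2(P_0).
\end{equation}
Then every test satisfies
$\max_\ell\E_\ell(1-\chi)\ge\E_0[(1-\chi)\bar\Lambda]\ge\pi_0(1-\E_0\chi)-o(1)$, and so $\liminf\Risk_n(r)\ge\pi_0$.

\medskip\noindent\textbf{Proof of (i).} Let the errors be i.i.d.\ standard normal, and put $\lambda=\log N$, $r=\sqrt{2\lambda}+z$ and $\Gamma=\lceil\lambda^4\rceil$. The vectors
$$e_k(j)=\frac{\ind\{j\le k\}-k/n}{\sqrt{k(n-k)/n}}$$
have unit length, and $0\le\langle e_k,e_{k'}\rangle\le\sqrt{k/k'}$ for $k<k'$. Define
$$\cK_h=\{\kappa\Gamma^u:\ u=0,1,\dots,\ \kappa\Gamma^{u+1}\le n\wedge\Delta_h^{-2}\}.$$
Each alternative will differ from $P_0$ in a single component $h$.
\begin{itemize}
\item If $\cK_h=\emptyset$, the component has a jump $\Delta_h$ at $\kappa$ under $P_0$. There is one alternative, which adds $re_\kappa$ to its mean.
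\item If $\cK_h\ne\emptyset$, the component has mean zero under $P_0$. For each $k\in\cK_h$ there is one alternative, with mean $(r+\Delta_h\sqrt{k(n-k)/n})\,e_k$.
\end{itemize}
In both cases $\cE_h=r$. The $\ell$-th alternative shifts the mean by a vector of length $r_\ell\in[r,r+\Gamma^{-1/2}]$, and the directions of two different shifts have an inner product $c_{\ell\ell'}\in[0,\lambda^{-2}]$. Since $|\cK_h|\le L_h\le2+(|\cK_h|+1)\log\Gamma$, the number of alternatives satisfies $cN/\log\lambda\le M\le N$. With $b=\sqrt{2\log M}$ it follows that $r_\ell=b+z+o(1)$ uniformly in $\ell$.

We have $\Lambda_\ell=\exp(r_\ell\xi_\ell-r_\ell^2/2)$, where under $P_0$ the $\xi_\ell$ are jointly Gaussian and standard, with correlations $c_{\ell\ell'}$. Let $E_\ell=\{\xi_\ell\le b\}$. Then $\E_0[\Lambda_\ell\ind_{E_\ell}]=\Phi(b-r_\ell)\to\Phi(-z)$. Uniformly in $\ell\ne\ell'$,
$$\E_0[\Lambda_\ell\Lambda_{\ell'}\ind_{E_\ell\cap E_{\ell'}}]=e^{c_{\ell\ell'}r_\ell r_{\ell'}}P_0\big(\xi_\ell\le b-r_\ell-c_{\ell\ell'}r_{\ell'},\ \xi_{\ell'}\le b-r_{\ell'}-c_{\ell\ell'}r_\ell\big)\to\Phi(-z)^2 .$$
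For the diagonal terms, the Gaussian tail bound gives
$$\frac1M\E_0[\Lambda_\ell^2\ind_{E_\ell}]=e^{r_\ell^2-b^2/2}\,\Phi(b-2r_\ell)\le\frac{e^{-(r_\ell-b)^2}}{2r_\ell-b}\to0 .$$
Thus \eqref{second} holds with $\pi_0=\Phi(-z)$.

\medskip\noindent\textbf{Proof of (ii).} Pass to a subsequence along which $(\log N)/\kappa$ is bounded away from zero. Then $\log N\sim\log d$. Along a further subsequence, either $\kappa/n\to0$, in which case we put $\nu=k=\kappa$, or $\kappa/n$ is bounded away from zero, in which case we put $\nu=n$ and $k=\lfloor n/2\rfloor$. We may also assume that $(\log d)/\nu\to c_1\in(0,\infty]$.

Let $\varphi$ and $\tilde\varphi$ be the centered normal densities with variances $1$ and $3/2$. We take i.i.d.\ errors $X$ with density $f=(1-\epsilon)\varphi+\epsilon\tilde\varphi$, where $0<\epsilon\le1/2$. Their variance is $\sigma^2=1+\epsilon/2$. Under $P_0$ every component has a jump $\Delta_h$ at $k$. Under $P_h$ we add $s>0$ to the first $k$ observations of component $h$ and, if $\nu=n$, subtract $s$ from its remaining observations. Then
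$$\cE_h=(1+o(1))\sqrt\nu\,s/\sigma,\qquad\E_h\log\Lambda_h=\nu\KL(s),$$
where $\KL(s)=\E\log\{f(X)/f(X+s)\}$ is even and continuous. We claim that $\epsilon$, $\eta>0$ and $s$ with $s^2\asymp(\log d)/\nu$ can be chosen such that eventually
\begin{equation}\label{goal}
\nu\KL(s)\le(1-2\eta)\log d\qquad\text{and}\qquad\cE_h\ge(1+\eta)\sqrt{2\log N}.
\end{equation}

If $c_1=\infty$, take $\epsilon=1/2$ and $s^2=2.8(\log d)/\nu$. From $f\ge\tilde\varphi/2$ we get $\KL(s)\le C+s^2/3$. Hence $\nu\KL(s)\le(14/15+o(1))\log d$, whereas $\nu s^2/\sigma^2=2.24\log d$. This gives \eqref{goal}.

If $c_1<\infty$, write $f=\varphi(1+\epsilon g)$ with $g=\tilde\varphi/\varphi-1\ge-1$. Then
$$\KL(s)=\frac{s^2}2+\E\log(1+\epsilon g(X))-\E\log(1+\epsilon g(X+s)).$$
The second term is at most $\epsilon^2\int g^2\varphi=O(\epsilon^2)$. Put $s_\epsilon=\sigma\sqrt{2c_1}$. Since $\epsilon^{-1}\log(1+\epsilon g)\ge-2$, Fatou's lemma gives
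$$\liminf_{\epsilon\to0}\ \epsilon^{-1}\E\log(1+\epsilon g(X+s_\epsilon))\ge\int g\big(y+\sqrt{2c_1}\big)\varphi(y)\,dy=e^{c_1/2}-1 .$$
Therefore $\KL(s_\epsilon)\le c_1+\epsilon\,(c_1/2-e^{c_1/2}+1)+o(\epsilon)$, which is less than $c_1$ for small $\epsilon$. Fix such an $\epsilon$. By continuity there is an $s>s_\epsilon$ with $\KL(s)<c_1$, and \eqref{goal} follows.

Finally, $|(\log f)'(y)|\le|y|$ implies $\Var_h(\log\Lambda_h)\le C\nu(s^2+s^4)=o(\log^2d)$. By \eqref{goal} and Chebyshev's inequality, the events $E_h=\{\Lambda_h\le d^{1-\eta}\}$ satisfy $P_h(E_h)\to1$, that is, $\E_0\bar\Lambda\to1$. The $\Lambda_h$ are independent under $P_0$, so $\Var_0(\bar\Lambda)\le d^{-\eta}$. Thus \eqref{second} holds with $\pi_0=1$. \hfill$\Box$

\section{Proofs of the results in Section 5}

We use three known facts about maxima of centered vectors in $\R^M$ whose coordinates have variances in $[1/2,2]$. Distances between distributions are Kolmogorov distances.
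\begin{enumerate}
\item[(G1)] Suppose that the vector is a sum of at most $n$ independent centered vectors with entries bounded by $b$. Then its maximum is within distance $C\{b^2\log^7(3Mn)\}^{1/6}$ of the maximum of the Gaussian vector with the same covariance matrix [\citet{cck2017}, Proposition 2.1].
\item[(G2)] If the covariance matrices of two Gaussian vectors differ entrywise by at most $\eta\in(0,1)$, their maxima are within distance $C\eta^{1/3}\log^{2/3}(3M/\eta)$ [\citet{cck2013}, Lemma 3.1].
\item[(G3)] The maximum of a Gaussian vector lies in a given interval of length $\eta$ with probability at most $C\eta\sqrt{\log(3M)}$ [Nazarov's inequality, see \citet{cck2017}, Lemma A.1].
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:boot}}

By Lemma \ref{lem:win} we have $|\cG|\le C\lambda^4$, and so $|\cI|\le e^{2\lambda}$. By \eqref{rem}, \eqref{tail}, \eqref{etail} and Lemma \ref{lem:var}, there is an event $\Omega$ with $\Prob(\Omega)\to1$ on which, for all $h,h',i$ and $I\in\{I_i,J_i\}$,
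\begin{gather*}
|W_{h,i}-\Xi_{h,i}|\le C\omega\sqrt\lambda,\qquad|W_{h,i}|\le C\sqrt\lambda,\\
\mathsf e(X_{I,h})\le C\sqrt{\lambda/|I|},\qquad|\hat\gamma_{h,h'}-\gamma_{h,h'}|\le C\omega .
\end{gather*}

\medskip\noindent\textbf{Step 1: deterministic index sets.} For $\iota=(h,i,s)$ put $\hat W_\iota=sW_{h,i}\sigma_h/\hat\sigma_h$. Let $(G_\iota)$ be a centered Gaussian vector with covariances $ss'\rho_{h,h'}\langle w_i,w_{i'}\rangle$. For a nonempty set $\cJ\subset\cI$, let $F_\cJ$ be the distribution function of $\max_\cJ G_\iota$, and let $q^*_\cJ$ be the conditional $(1-\alpha)$-quantile of $\max_\cJ G^*_\iota$.

On $\Omega$ we have $|\hat W_\iota-s\Xi_{h,i}|\le C\omega\sqrt\lambda$. We apply (G1) with $b=C\omega/\sqrt\lambda$, then (G2) with \eqref{cov}, and then (G3). Since $\omega\lambda^3\to0$, this gives
\begin{equation}\label{ga}
\sup_\cJ\sup_y\Big|\Prob\Big(\max_{\iota\in\cJ}\hat W_\iota\le y\Big)-F_\cJ(y)\Big|\to0 .
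\end{equation}
On $\Omega$ the conditional covariances of $G^*$ differ from those of $G$ by $O(\omega)$. By (G2), there is a deterministic sequence $\eta_n\to0$ with $|F_\cJ(q^*_\cJ)-(1-\alpha)|<\eta_n$ on $\Omega$. So $q^*_\cJ$ lies between the $(1-\alpha\mp\eta_n)$-quantiles of the continuous function $F_\cJ$. Together with \eqref{ga} we conclude that, for deterministic sets $\cJ,\cJ'$,
\begin{equation}\label{size}
\Prob\Big(\max_{\iota\in\cJ}\hat W_\iota>q^*_{\cJ'}\Big)\to\alpha\qquad\text{whenever}\qquad\sup_y|F_\cJ(y)-F_{\cJ'}(y)|\to0 .
\end{equation}

\medskip\noindent\textbf{Step 2: the selection rule.} Let $h\notin\cR$ and $\iota=(h,i,s)$. Denote by $f_I$ the fraction of $I_i$ which lies after $k_h$, and by $f_J$ the fraction of $J_i$ which lies at or before $k_h$. Put $\mathsf b_I=f_I\min\{|\delta_h|,\tau_{I_i}/4\}$, define $\mathsf b_J$ analogously, and introduce the deterministic slack
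$$\slack_\iota=\frac1{\sigma_hv_i}\cdot\begin{cases}\Delta_h-|\delta_h|+\mathsf b_I+\mathsf b_J&\text{if } s\delta_h>0,\\ \Delta_h&\text{if } s\delta_h\le0.\end{cases}$$
We claim that on $\Omega$
\begin{equation}\label{slack}
S_\iota\le\hat W_\iota,\qquad\frac{\hat\sigma_h}{\sigma_h}S_\iota\le-\slack_\iota+C\sqrt\lambda,\qquad\frac{\hat\sigma_h}{\sigma_h}S_\iota\ge-8\slack_\iota-C\sqrt\lambda\ \text{ if }\slack_\iota\le\lambda .
\end{equation}
The first inequality follows from \eqref{key}. If $s\delta_h\le0$, then \eqref{key} also shows that $S_\iota\hat\sigma_h/\sigma_h-sW_{h,i}$ lies in $[-2\slack_\iota,-\slack_\iota]$, which gives the other two. If $s\delta_h>0$, we may assume by symmetry that $s=1$. Then
$$\hat\delta_{h,i}=\delta_h-\hat\mu(-X_{I_i,h}+y)-\hat\mu(X_{J_i,h}+y'),$$
where $y_j=\delta_h\ind\{j>k_h\}$ and $y'_j=\delta_h\ind\{j\le k_h\}$. Now Lemma \ref{lem:huber}(i) yields \eqref{slack}. Its upper bound applies because $\slack_\iota\le\lambda$ implies $\mathsf b_I+\mathsf b_J\le C\lambda/\sqrt\kappa\to0$.

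\medskip\noindent\textbf{Proof of (i).} Let $\cI_0=\{\iota:h\notin\cR,\ \slack_\iota\le\lambda/10\}$. On $\Omega$, \eqref{slack} shows that $\cI_0\subset\hat\cI$. It also shows that every other index with $h\notin\cR$ satisfies
$$S_\iota\le-\lambda/20<\min\{0,\Phi^{-1}(1-\alpha)\}\le q^* .$$
On $\Omega$, a false alarm therefore requires $\cI_0\ne\emptyset$ and $\max_{\cI_0}\hat W_\iota>q^*\ge q^*_{\cI_0}$. The claim follows from \eqref{size}.

\medskip\noindent\textbf{Proof of (ii).} Let $\cI_1$ consist of all triples with $h$ of type (a), and of the triples $(h,i_h,\sign\delta_h)$ with $h$ of type (b). On $\cI_1$ we have $\slack_\iota=0$ and $S_\iota=\hat W_\iota$. Let $\cI_2\subset\cI$ be obtained by adding the triples $(h,i_h\pm1,\sign\delta_h)$ with $h$ of type (b).

We show that $\slack_\iota\ge c\lambda^2$ for $\iota\notin\cI_2$. As $1/v_i\ge c\sqrt\kappa$, this is clear for type (c), and for type (b) with $s\delta_h<0$. In the remaining case $|i-i_h|\ge2$. If $i\ge i_h+2$, then $(n_{i-1},n_i]$ lies after $k_h$. If $i\le i_h-2$, then $(n_{i+1},n_{i+2}]$ lies at or before $k_h$. By Lemma \ref{lem:win}(i) and (iii), one of $f_I,f_J$ is at least $c\theta^2=c\lambda^{-6}$. Since $\lambda^8/\sqrt\kappa\to0$, the corresponding $\mathsf b$ is at least $c\lambda^2/\sqrt\kappa$, as required.

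By \eqref{slack} we thus have on $\Omega$
\begin{equation}\label{sandwich}
\cI_1\subset\hat\cI\subset\cI_2\qquad\text{and}\qquad\max_{\cI_1}\hat W_\iota\le\hat T\le\max_{\cI_2}\hat W_\iota .
\end{equation}
By Lemma \ref{lem:win}(iii), each $G_\iota$ with $\iota\in\cI_2$ differs from some $G_{\iota'}$ with $\iota'\in\cI_1$ by a centered normal variable of variance at most $C\theta$. With probability tending to one, all these differences are at most $C\sqrt{\theta\lambda}=C/\lambda$ in modulus. Hence (G3) gives $\sup_y|F_{\cI_1}(y)-F_{\cI_2}(y)|\to0$. Now \eqref{sandwich} and \eqref{size} yield
$$\Prob(\hat T>q^*)\ge\Prob\Big(\max_{\cI_1}\hat W_\iota>q^*_{\cI_2}\Big)-o(1)=\alpha-o(1),$$
and the reverse inequality is contained in (i).

\medskip\noindent\textbf{Proof of (iii).} Indices with $h$ of type (c) have $\slack_\iota\ge c\lambda^2$, so on $\Omega$ they are not selected. Thus $|\hat\cI|\le2d_0|\cG|$, and a union bound gives $q^*\le\sqrt{2\log(2d_0|\cG|/\alpha)}=O(\sqrt\lambda)$. The claim follows from \eqref{power} and \eqref{clt}. \hfill$\Box$

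\subsection{Proof of Corollary \ref{cor:gumbel}}

By \eqref{ga}, \eqref{sandwich} and the comparison of $F_{\cI_1}$ with $F_{\cI_2}$, we have $\sup_y|\Prob(\hat T\le y)-F_{\cI_1}(y)|\to0$. Here $F_{\cI_1}$ is the distribution function of the maximum of $b=|\cB|$ standard normal variables. If they are listed in the order of their components, two variables at distance $u$ have a correlation of modulus at most $r_u$.

We now argue as in \citet{berman1964}. For $y>0$, the normal comparison lemma gives
$$|F_{\cI_1}(y)-\Phi(y)^b|\le C(r_1)\,b\sum_{u=1}^br_u\exp\Big(-\frac{y^2}{1+r_u}\Big),$$
and the right-hand side tends to zero if $r_u\log u\to0$ and $b(1-\Phi(y))$ remains bounded [\citet{llr1983}, Theorem 4.2.1 and Lemma 4.3.2]. The assertion therefore follows from the Gumbel limit for independent normal variables. \hfill$\Box$

\end{document}
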